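\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T^b}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Viscosity Solutions for Singular HJB Equations:\\
A Short Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short analytic proof of the well-posedness results and gradient
estimates of Becherer, Perkowski, Sun and Villanueva Mariz for
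Hamilton--Jacobi--Bellman equations with a drift of regularity $\C^{-\alpha}$,
$\alpha\in(1/2,2/3)$. The proof applies the second derivative test to smooth
approximations. It needs neither stochastic control, nor backward SDEs, nor
Ishii's lemma. It also covers nonconvex superquadratic Hamiltonians, allows a
larger growth exponent, and gives the smoothing rate $(T-t)^{-1/2}$ of the heat
equation.
\end{abstract}

\section{Introduction}

This paper concerns the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{hjb}
Lh=-H(t,x,h,\nabla h),\qquad h(T,\cdot)=\bar h,\qquad
L:=\partial_t+\tfrac12\Delta+b\cdot\nabla,
\end{equation}
on $[0,T]\times\R^d$, with $b\in C_T\C^{-\alpha}$ and $\alpha\in(1/2,2/3)$. At
this regularity the product $b\cdot\nabla h$ has no classical meaning. It is
defined by paracontrolled calculus \cite{GIP}, and the linear equation was
solved in this way by Cannizzaro and Chouk \cite{CC}.

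Zhang, Zhu and Zhu \cite{ZZZ} obtained global solutions, in weighted spaces, for
subquadratic Hamiltonians and for quadratic ones in dimension one. Becherer,
Perkowski, Sun and Villanueva Mariz \cite{BPSV} then defined viscosity solutions
of \eqref{hjb}, taking solutions of the linear equation as test functions. They
proved global well-posedness and Lipschitz bounds when $H$ is either convex or of
at most quadratic growth. Their proof, the only one we know of, has two parts.
First, a stochastic representation shows that paracontrolled solutions are
bounded viscosity solutions. This representation is a control problem in the
convex case and a weak forward--backward SDE in the quadratic case. Second,
Zvonkin's transformation \cite{Zv} turns \eqref{hjb} into an equation with
H\"older coefficients, to which Ishii's lemma is applied.

Our proof rests on the observation that every test function is a limit of
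$C^{1,2}$ functions, for smooth drifts, with converging right-hand sides. Two
consequences follow. The operator $L$ inherits the pointwise maximum principle,
and this replaces both stochastic representations. Moreover, the Lipschitz bound
has to be proved only for $C^{1,2}$ functions which solve the equation up to an
error of size one. For these the second derivative test suffices, and comparison
passes the bound on to all bounded viscosity solutions. The equation is never
transformed: Zvonkin coordinates serve only to measure the distance between two
points.

Several ingredients are borrowed. The use of Zvonkin coordinates for \eqref{hjb}
comes from \cite{ZZZ}. The concave modulus of continuity and the penalization in
the comparison principle are adapted from \cite{BPSV}, where the former is taken
from the Ishii--Lions method \cite{IL,PP,LN}. Our choice of directions in the
second derivative test is the reflection coupling of \cite{LR,PW}; see
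\cite{AC} and the appendix of \cite{PP} for its analytic form. Obtaining
smallness from a frequency cutoff is a standard paracontrolled device, used for
instance in \cite{GUZ}. Apart from standard Littlewood--Paley estimates, the one
result we quote is the linear theory of \cite{CC}, which is needed already to
define a solution.

We now state the results. Assumptions A and H of Section~\ref{sec:ass} are in
force throughout, $\delta\in(0,T]$ is arbitrary, and $I:=[T-\delta,T]$.

\begin{theorem}\label{main1}
Every paracontrolled solution of \eqref{hjb} on $I$ is a viscosity solution on
$I$. Every bounded viscosity solution $h$ on $I$ satisfies
\[
\|h\|_{L^\infty(I\times\R^d)}\le M:=(1+\|\bar h\|_\infty)e^{2C_HT}.
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $\bar h$ be bounded and uniformly continuous, and let $h$ be a bounded
viscosity solution on $I$. Then
\begin{equation}\label{grad}
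\|\nabla h(t)\|_\infty\le C\min\bigl\{1+\|\nabla\bar h\|_\infty,\ (T-t)^{-1/2}\bigr\},
\qquad t\in I,\ t<T,
\end{equation}
where $\|\nabla\bar h\|_\infty:=\infty$ if $\bar h$ is not Lipschitz. The constant
$C$ depends only on $d$, $\alpha$, $T$, the norm of the enhanced drift, the
constants in Assumption H, and an upper bound for $\|\bar h\|_\infty$.
\end{theorem}

\begin{theorem}\label{main3}
For every bounded and uniformly continuous $\bar h$ there is exactly one bounded
viscosity solution on $[0,T]$. If $\bar h\in\C^\gamma$ for some
$\gamma\in(4/3,2-\alpha)$, it is a paracontrolled solution.
\end{theorem}

These theorems contain the four main statements of \cite{BPSV}, namely
Theorems~1.1 and~1.2 and Corollaries~1.3 and~1.4 there. Our hypotheses are weaker
(Remark~\ref{rem:ass}), and the exponent $1/2$ in \eqref{grad} improves their
exponent $1/(2-\nu)$, $\nu\in(0,1)$. The stochastic representations in
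\cite{BPSV} are separate results, which we neither use nor reprove.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:visc} proves the
comparison principle and Theorem~\ref{main1}. Section~\ref{sec:lip} contains the
a priori Lipschitz estimate, and Section~\ref{sec:global} deduces
Theorems~\ref{main2} and~\ref{main3}. The Zvonkin coordinates are constructed in
the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks, let
$S_j=\sum_{i<j}\Delta_i$, and let $\C^s=B^s_{\infty,\infty}(\R^d)$. We write
$C_TX=C([0,T];X)$ and denote the norm of $C_T\C^s$ by $\|\cdot\|_s$. The space
$C_b^{1,2}$ consists of the functions $w$ on $[0,T]\times\R^d$ for which $w$,
$\partial_tw$, $\nabla w$ and $\nabla^2w$ are bounded and continuous. Matrices
carry the operator norm. Bony's decomposition reads
\[
fg=f\prec g+f\succ g+f\odot g,\qquad
f\prec g=g\succ f=\sum_jS_{j-1}f\,\Delta_jg,\qquad
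f\odot g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg,
\]
and we have \cite[Chapter~2]{BCD}
\begin{equation}\label{bony}
\begin{gathered}
\|f\prec g\|_s\lesssim\|f\|_\infty\|g\|_s,\qquad
\|f\prec g\|_{s+s'}\lesssim\|f\|_s\|g\|_{s'}\quad(s<0),\\
\|fg\|_s\lesssim\|f\|_s\|g\|_{s'}\quad(s<0<s+s').
\end{gathered}
\end{equation}
Finally, $JG(t):=\int_t^Te^{(\tau-t)\Delta/2}G(\tau)\,d\tau$, so that
$(\partial_t+\frac12\Delta)JG=-G$ and $JG(T)=0$.

\begin{definition}[Enhanced drift]
The canonical enhancement of $\eta\in C_T\C^\infty(\R^d;\R^d)$ is the pair
$\bigl(\eta,(J(\partial_l\eta^i)\odot\eta^l)_{i,l}\bigr)$. The closure of the set
of these pairs in $C_T\C^{-\alpha}\times C_T\C^{1-2\alpha}$ is denoted by
$\mathcal X^\alpha$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.10]{CC}}]\label{linear}
Let $4/3<\theta<\gamma<2-\alpha$. For $(b,B)\in\mathcal X^\alpha$,
$\bar w\in\C^\gamma$ and $f\in C_TL^\infty$, the problem $Lw=f$, $w(T)=\bar w$ has
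a unique paracontrolled solution $w=\mathcal S(\bar w,f)\in C_T\C^\theta$. It is
linear in $(\bar w,f)$ and jointly locally Lipschitz in $(\bar w,f,(b,B))$. For a
smooth drift with its canonical enhancement it is the usual mild solution.
\end{theorem}

\subsection{The assumptions}\label{sec:ass}

\paragraph{Assumption A (drift).}
We have $\alpha\in(1/2,2/3)$ and $(b,B)\in\mathcal X^\alpha$.

\medskip
We fix smooth drifts $b_n$ whose canonical enhancements $(b_n,B_n)$ converge to
$(b,B)$ and have norm at most $\|(b,B)\|+1$. The corresponding operators are
denoted by $L_n$ and $\mathcal S_n$.

\paragraph{Assumption H (Hamiltonian).}
The function $H$ is continuous, and $t\mapsto H(t,x,a,p)$ is continuous uniformly
over $x\in\R^d$ and bounded sets of $(a,p)$. There are $C_H>0$, $\beta\in(0,1]$,
$q\in[0,2)$ and
\[
2\le\kappa<\min\{2+\beta,\ 1+1/\alpha\}
\]
such that $|H(t,x,0,0)|\le C_H$ and
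\begin{align*}
|H(t,x,a,p)-H(t,x',a,p)|&\le C_H(1+|p|^\kappa)\,|x-x'|^\beta,\\
|H(t,x,a,p)-H(t,x,a',p)|&\le C_H(1+|p|^q)\,|a-a'|,\\
|H(t,x,a,p)-H(t,x,a,p')|&\le C_H\bigl(1+(|p|\vee|p'|)^{\kappa-1}\bigr)|p-p'|.
\end{align*}

\begin{remark}\label{rem:ass}
Assumptions P and P-continuous of \cite{BPSV} are the continuity conditions and
the three inequalities above, with $1\le\kappa<2+((\gamma-1)\wedge\beta)$ for
some $\gamma<2-\alpha$. One may replace $\kappa$ by $\kappa\vee2$, and
$3-\alpha<1+1/\alpha$, so this range is covered. In addition, \cite{BPSV} requires
either Assumption C (convexity) or Assumptions B and A-mixed (quadratic growth and
a stronger enhancement). From these we keep only the bound on $H(t,x,0,0)$, which
both B and C contain.
\end{remark}

\subsection{Zvonkin coordinates}

The following linear fact is proved in the Appendix. It takes the place of the
resolvent estimate that \cite{BPSV} quotes from \cite[Lemma~3.4]{ZZZ}.

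\begin{lemma}\label{coord}
There are $r_0\in(0,1]$ and $C$, depending only on $d,\alpha,T$ and $\|(b,B)\|$,
with the following property. For each $r\in(0,r_0]$ and each $n$ there is a map
$\Phi_n(t,x)=x+u_n(t,x)$, with $u_n\in(C_b^{1,2})^d$ and $u_n(T)=0$, such that
\[
\|\nabla u_n\|_\infty\le Cr^{1-\alpha}\le\tfrac14,\qquad
|\nabla u_n(t,x)-\nabla u_n(t,y)|\le C|x-y|^{1/3},\qquad
\|L_n\Phi_n\|_\infty\le Cr^{-\alpha}.
\]
For fixed $r$, the sequence $u_n$ converges in $C_TC_b^1$ and $L_n\Phi_n$
converges in $C_TC_b$.
\end{lemma}

In particular, $\frac34|x-y|\le|\Phi_n(t,x)-\Phi_n(t,y)|\le\frac54|x-y|$.

\section{Viscosity solutions and comparison}\label{sec:visc}

The following notions are those of \cite[Section~3]{BPSV}. We write $z=(t,x)$.

\begin{definition}
The space $\T$ of test functions consists of all
$\varphi=\mathcal S(\bar\varphi,f)$ with $f\in C_TC_b$ and
$\bar\varphi\in\C^\gamma$ for some $\gamma\in(4/3,2-\alpha)$. We put
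$L\varphi:=f$. A paracontrolled solution on $I$ is the restriction to $I$ of a
test function which satisfies \eqref{hjb} there.

An upper semicontinuous function $v$ on $I\times\R^d$ is a viscosity subsolution
if $v(T)\le\bar h$ and
\begin{equation}\label{sub}
L\varphi(z_0)+H\bigl(z_0,v(z_0),\nabla\varphi(z_0)\bigr)\ge0
\end{equation}
whenever $\varphi\in\T$ and $v-\varphi$ has a strict local maximum at
$z_0=(t_0,x_0)$ with $t_0<T$. Supersolutions are defined symmetrically, and a
viscosity solution is a function that is both.
\end{definition}

It makes no difference if $\gamma$ is fixed in advance. We verify \eqref{sub} for
all test functions, and for the bounds and uniqueness we use only those with
smooth terminal value. We write out the arguments for subsolutions. Those for
supersolutions follow on replacing $h$ by $-h$ and $H$ by $-H(t,x,-a,-p)$.

\begin{lemma}[Approximation]\label{approx}
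For $w\in\T$ there are $w_n\in C_b^{1,2}$ such that $w_n\to w$ in $C_TC_b^1$ and
$L_nw_n\to Lw$ locally uniformly. The latter convergence is uniform if $Lw$ is
uniformly continuous in $x$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $f=Lw$. By Theorem~\ref{linear}, $\tilde w_n:=\mathcal S_n(w(T),f)$ converges
to $w$ in $C_T\C^\theta$ for some $\theta>1$. Let $\rho_n$ be a spatial mollifier
of radius $\eps_n$, where $\eps_n(1+\|\nabla b_n\|_\infty)\to0$. Then
$w_n:=\rho_n*\tilde w_n$ lies in $C_b^{1,2}$, converges to $w$ in $C_TC_b^1$, and
satisfies
\[
|L_nw_n-\rho_n*f|
=\bigl|b_n\cdot(\rho_n*\nabla\tilde w_n)-\rho_n*(b_n\cdot\nabla\tilde w_n)\bigr|
\le\eps_n\|\nabla b_n\|_\infty\|\nabla\tilde w_n\|_\infty\to0.\qedhere
\]
\end{proof}

\begin{proposition}\label{consistent}
Every paracontrolled solution $h$ on $I$ is a viscosity solution on $I$.
\end{proposition}

\begin{proof}
Let $w=h-\varphi$ have a strict local maximum at $z_0$, with $t_0<T$. The functions
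$w_n$ of Lemma~\ref{approx} have local maxima at points $z_n\to z_0$. There
$\partial_tw_n\le0$, $\nabla w_n=0$ and $\Delta w_n\le0$, so $L_nw_n(z_n)\le0$. In
the limit we get $L\varphi(z_0)\ge Lh(z_0)$. Since
$\nabla\varphi(z_0)=\nabla h(z_0)$, this is \eqref{sub}.
\end{proof}

Theorem~\ref{linear} also gives a way to recognize test functions. Suppose that
$w_n\in C_b^{1,2}$ share a terminal value $\bar w\in C_b^\infty$, and that $L_nw_n$
converges to $f$ in $C_TC_b$. Then $w_n=\mathcal S_n(\bar w,L_nw_n)$ converges to
a test function $w$ with $Lw=f$. For example, every $C^1$ function $E$ of time
alone is a test function, with $LE=E'$.

\begin{lemma}[Penalization]\label{penal}
For each $z_0$ there is $\psi_{z_0}\in\T$ which vanishes at $z_0$, is positive
elsewhere, and is at least $1$ outside a compact set. Both $\nabla\psi_{z_0}$ and
$L\psi_{z_0}$ are bounded uniformly in $z_0$.
\end{lemma}

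\begin{proof}
Take $r=r_0$ in Lemma~\ref{coord}, let $\Phi=\lim\Phi_n$, and let
$\chi(z)=2|z|^2/(1+|z|^2)$. The functions
$\psi_n(t,x):=\chi\bigl(t-t_0,\Phi_n(t,x)-\Phi(z_0)\bigr)$ share a smooth terminal
value. By the chain rule,
\[
L_n\psi_n=\partial_t\chi+\nabla\chi\cdot L_n\Phi_n
+\tfrac12\nabla^2\chi:\nabla\Phi_n\nabla\Phi_n^{\top}.
\]
This converges in $C_TC_b$ and, like $\nabla\psi_n$, is bounded uniformly in $z_0$.
Hence $\psi_{z_0}:=\lim\psi_n\in\T$. The other properties hold because
$\Phi(t,\cdot)$ is injective and $\Phi(t,x)-x$ is bounded.
\end{proof}

\begin{proposition}[Comparison]\label{comp}
Let $v$ be a bounded viscosity subsolution on $I$, and let $\varphi\in\T$ satisfy
$L\varphi+H(\cdot,\varphi,\nabla\varphi)\le0$ on $I\times\R^d$. Put
$\ell(t)=1+C_H(1+\|\nabla\varphi(t)\|_\infty^q)$ and $E(t)=\exp\int_t^T\ell$. Then
\[
v-\varphi\le E\,\|(v-\varphi)^+(T)\|_\infty\qquad\text{on }I\times\R^d.
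\]
The symmetric statement holds for supersolutions.
\end{proposition}

\begin{proof}
Suppose that $m:=\sup\,(v-\varphi)/E$ exceeds $\|(v-\varphi)^+(T)\|_\infty$. Then
$m>0$, and $w:=v-\varphi-mE$ satisfies $\sup w=0>\sup w(T)$. For small $\eps>0$
choose $z_1$ with $w(z_1)>-\eps$. The function $w-\eps\psi_{z_1}$ exceeds $-\eps$
at $z_1$, and is at most $-\eps$ at time $T$ and outside a compact set. It
therefore attains its maximum at a point $z_2$ with $t_2<T$ and
$-\eps<w(z_2)\le0$. Subtracting $\eps\psi_{z_2}$ makes this maximum strict. We
apply \eqref{sub} at $z_2$ to $\varphi+mE+\eps(\psi_{z_1}+\psi_{z_2})$ and obtain
\begin{align*}
0&\le L\varphi-m\ell E+H(z_2,v,\nabla\varphi)+O(\eps)\\
&\le H(z_2,v,\nabla\varphi)-H(z_2,\varphi,\nabla\varphi)-m\ell E+O(\eps)\\
&\le(\ell-1)(mE+\eps)-m\ell E+O(\eps)\le-m+O(\eps).
\end{align*}
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
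The first claim is Proposition~\ref{consistent}. For the second, note that
$|H(t,x,a,0)|\le2C_H(1+|a|)$. Thus Proposition~\ref{comp} applies to
$\pm\varphi$, where $\varphi(t)=(1+\|\bar h\|_\infty)e^{2C_H(T-t)}-1$, and it gives
$|h|\le\varphi\le M$.
\end{proof}

\section{A priori Lipschitz estimates}\label{sec:lip}

\begin{proposition}\label{apriori}
Every paracontrolled solution $h$ on $[0,T]$ satisfies \eqref{grad}, with $C$ as
described in Theorem~\ref{main2}.
\end{proposition}

\begin{proof}
Since $\nabla h$ is bounded and H\"older in $x$, the function $Lh$ is uniformly
continuous in $x$. Put $A=2M+1$. By Theorem~\ref{main1} and Lemma~\ref{approx},
the approximations $h_n\in C_b^{1,2}$ satisfy, for large $n$,
\begin{equation}\label{almost}
2\|h_n\|_\infty\le A,\qquad
\|\nabla h_n(T)\|_\infty\le1+\|\nabla\bar h\|_\infty,\qquad
|L_nh_n+H(\cdot,h_n,\nabla h_n)|\le1.
\end{equation}
It suffices to prove \eqref{grad} for such $h_n$. We fix $n$ and drop it from the
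notation, so that $b$ is now smooth. The constants $C$ and $K_0$, and those
implicit in $\lesssim$, depend only on the quantities listed in
Theorem~\ref{main2}.

Fix $t_0<T$. With $K_0\ge1/r_0$ to be chosen below, set
\[
K=\max\Bigl\{K_0,\ 3\min\bigl\{1+\|\nabla\bar h\|_\infty,(T-t_0)^{-1/2}\bigr\}\Bigr\},
\qquad r=K^{1-\kappa}\le r_0,
\]
and let $\Phi$ be given by Lemma~\ref{coord} for this $r$. Let
$\omega(s)=2s-s^{3/2}$ on $[0,1]$ and $\omega(s)=1$ for $s\ge1$. Then
$s\wedge1\le\omega(s)\le2s$, and on $(0,1)$ we have $0<\omega'\le2$ and
$\omega''=-\frac34s^{-1/2}$. For $t\in[t_0,T]$ and $x,y\in\R^d$ define
\[
\xi=\Phi(t,x)-\Phi(t,y),\qquad
F(t,x,y)=h(t,x)-h(t,y)-A\,\omega(K|\xi|)-\tfrac18AK^2(t-t_0).
\]
We claim that $F\le0$. At $t=t_0$ this gives $\|\nabla h(t_0)\|_\infty\le3AK$,
which proves \eqref{grad}.

\medskip\noindent\textbf{Step 1: an interior maximum.}
At $t=T$ we have $F\le0$. Indeed, either $K^2(T-t_0)\ge8$, and the last term of
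$F$ is at most $-A$; or $K\ge1+\|\nabla\bar h\|_\infty$, and then
\[
h(T,x)-h(T,y)\le\min\{A,K|x-y|\}\le A\,\omega(K|\xi|).
\]
Suppose that $\sup F>0$. Wherever $F>0$ we have $t<T$ and $0<K|\xi|<1$, and hence
$|x-y|\le2/K$. So for small $\eps\in(0,1)$ the function $F-\eps\sqrt{1+|x|^2}$
attains a positive maximum, at a point $(t,x,y)$ with $t<T$ and
$s:=K|\xi|\in(0,1)$. At this point put
\[
\hat\xi=\xi/|\xi|,\qquad\sigma_x=\nabla\Phi(t,x),\qquad\sigma_y=\nabla\Phi(t,y),
\]
where $\nabla\Phi$ is the Jacobian matrix. Terms $O(\eps)$ below may depend on $n$
and $K$, which stay fixed as $\eps\to0$.

\medskip\noindent\textbf{Step 2: the second derivative test.}
Choose an orthonormal basis $e_1,\dots,e_d$ such that $\sigma_ye_1$ is a positive
multiple of $\hat\xi$. Set $\zeta_1=(e_1,-e_1)$ and $\zeta_k=(e_k,e_k)$ for
$k\ge2$. With these vectors frozen, consider
\[
\mathcal A=\partial_t+b(t,x)\cdot\nabla_x+b(t,y)\cdot\nabla_y
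+\tfrac12\sum_{k=1}^d\partial_{\zeta_k}^2.
\]
On functions of $(t,x)$ alone, or of $(t,y)$ alone, $\mathcal A$ acts as $L$. In
particular $\mathcal A\xi=L\Phi(t,x)-L\Phi(t,y)$, so
$|\mathcal A\xi|\lesssim r^{-\alpha}$. The vectors $v_k=\partial_{\zeta_k}\xi$ are
\[
v_1=(\sigma_x-\sigma_y)e_1+2\sigma_ye_1,\qquad
v_k=(\sigma_x-\sigma_y)e_k\quad(k\ge2).
\]
Hence $\hat\xi\cdot v_1\ge-\frac12+\frac32=1$, while the component $v_k^\perp$
orthogonal to $\hat\xi$ satisfies
$|v_k^\perp|\le|\sigma_x-\sigma_y|\lesssim|\xi|^{1/3}$ for every $k$. By the chain
rule,
\begin{align*}
\mathcal A\,\omega(K|\xi|)
&=\tfrac12K^2\omega''(s)\sum_k(\hat\xi\cdot v_k)^2
+K\omega'(s)\Bigl(\sum_k\frac{|v_k^\perp|^2}{2|\xi|}+\hat\xi\cdot\mathcal A\xi\Bigr)\\
&\le-\tfrac38K^2s^{-1/2}+CK^{4/3}s^{-1/3}+CKr^{-\alpha}\\
&\le-\tfrac14K^2+CKr^{-\alpha},
\end{align*}
if $K_0$ is large. At the maximum, the time derivative and all second directional
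derivatives in space are nonpositive, and the spatial gradient vanishes. Thus
$\mathcal AF\le O(\eps)$, which gives
\begin{equation}\label{upper}
Lh(t,x)-Lh(t,y)\le-\tfrac18AK^2+CKr^{-\alpha}+O(\eps).
\end{equation}

\medskip\noindent\textbf{Step 3: the Hamiltonian.}
The vanishing of the spatial gradient means that
\[
\bigl|\nabla h(t,x)-AK\omega'(s)\sigma_x^\top\hat\xi\bigr|\le\eps,\qquad
\nabla h(t,y)=AK\omega'(s)\sigma_y^\top\hat\xi.
\]
So both gradients are bounded by $CK$, and they differ by at most
$CKr^{1-\alpha}+\eps$. Also $|x-y|\le2/K$ and $|h(t,x)-h(t,y)|\le A$.
Assumption~H and \eqref{almost} now give
\begin{equation}\label{lower}
|Lh(t,x)-Lh(t,y)|\le C\bigl(K^{\kappa-\beta}+K^q+K^\kappa r^{1-\alpha}\bigr)+O(\eps).
\end{equation}
By the choice of $r$, both $Kr^{-\alpha}$ and $K^\kappa r^{1-\alpha}$ equal
$K^{1+\alpha(\kappa-1)}$. Combining \eqref{upper} with \eqref{lower} and letting
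$\eps\to0$, we find
\[
K^2\lesssim K^{\kappa-\beta}+K^q+K^{1+\alpha(\kappa-1)}.
\]
All three exponents on the right are less than $2$. This is a contradiction once
$K_0$ is large.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{proposition}\label{exist}
If $\bar h\in\C^\gamma$ with $\gamma\in(4/3,2-\alpha)$, then \eqref{hjb} has a
paracontrolled solution on $[0,T]$.
\end{proposition}

\begin{proof}
Let $f\in C_TC_b$, $w=\mathcal S(0,f)$ and $E(t)=e^{\lambda(t-T)}$ with
$\lambda\ge1$. Then
\[
\|w(t)\|_\infty\le\int_t^T\|f(\tau)\|_\infty\,d\tau,\qquad
Ew=\mathcal S(0,\lambda Ew+Ef).
\]
For smooth drifts these are the maximum principle and the product rule, and both
pass to the limit by Theorem~\ref{linear}. The first gives
$\lambda\|Ew\|_\infty\le\|Ef\|_\infty$. The second then gives
$\|Ew\|_\theta\lesssim\|Ef\|_\infty$ for $\theta\in(4/3,\gamma)$, uniformly in
$\lambda$. By interpolation,
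\begin{equation}\label{contract}
\|Ew\|_{C_TC_b^1}\lesssim\lambda^{1/\theta-1}\|Ef\|_\infty.
\end{equation}

Let $\pi_R$ be the projection onto the closed ball of radius $R$, and put
$H_R(t,x,a,p)=H(t,x,a,\pi_Rp)$. This function satisfies Assumption~H with the same
constants as $H$, and it is globally Lipschitz in $(a,p)$. Hence
$h\mapsto\mathcal S\bigl(\bar h,-H_R(\cdot,h,\nabla h)\bigr)$ maps $C_TC_b^1$ to
itself. By \eqref{contract}, it is a contraction for the norm $\|Eh\|_{C_TC_b^1}$
when $\lambda$ is large. Its fixed point is a paracontrolled solution for $H_R$.
Proposition~\ref{apriori} bounds the gradient of this solution independently of
$R$, so for large $R$ it solves \eqref{hjb}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
Let $\bar h_k\in C_b^\infty$ be mollifications of $\bar h$. They converge uniformly
to $\bar h$, and satisfy $\|\bar h_k\|_\infty\le\|\bar h\|_\infty$ and
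$\|\nabla\bar h_k\|_\infty\le\|\nabla\bar h\|_\infty$. Let $h_k$ be the solutions
given by Proposition~\ref{exist}. By Proposition~\ref{apriori} they satisfy
\eqref{grad} uniformly in $k$. Since $q<2$, the integrals
$\int_0^T\|\nabla h_k(t)\|_\infty^q\,dt$ are therefore bounded. Consequently,
Proposition~\ref{comp} gives
\begin{equation}\label{stab}
\|v-h_k\|_{L^\infty(I\times\R^d)}\le C\|v(T)-\bar h_k\|_\infty
\end{equation}
for every bounded viscosity solution $v$ on $I$, whatever its terminal value.

Taking $I=[0,T]$ and $v=h_l$ shows that $h_k$ converges uniformly. The limit $h$ is
bounded and continuous, equals $\bar h$ at time $T$, and satisfies \eqref{grad}. By
\eqref{stab}, every bounded viscosity solution on $I$ with terminal value $\bar h$
coincides there with $h$. This proves Theorem~\ref{main2} and uniqueness.

To see that $h$ is a viscosity solution, let $h-\varphi$ have a strict local
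maximum at $z_0$, with $t_0<T$. Then $h_k-\varphi$ has local maxima at points
$z_k\to z_0$, and these become strict after subtracting $\psi_{z_k}/k$. We apply
\eqref{sub} to $h_k$ and $\varphi+\psi_{z_k}/k$, and let $k\to\infty$, to obtain
\eqref{sub} for $h$. Finally, if $\bar h\in\C^\gamma$, the solution of
Proposition~\ref{exist} is a bounded viscosity solution by
Proposition~\ref{consistent}, so it equals $h$.
\end{proof}

\appendix
\section{Appendix: construction of the coordinates}

We prove Lemma~\ref{coord}. Given $r\in(0,1]$, choose $N\ge0$ with
$2^{-N}\le r<2^{1-N}$ and put $\Pi=1-S_N$. We shall solve
\[
(\partial_t+\tfrac12\Delta)\Phi_n=-\Pi(b_n\cdot\nabla\Phi_n),
\]
so that only low frequencies remain in $L_n\Phi_n$. Let
$\HH=C_T\C^{1/3}\cap C_T^{1/6}L^\infty$. Products of two vectors, including
$\prec$, $\succ$ and $\odot$, are scalar products. Implicit constants do not depend
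on $r$.

\medskip\noindent\textbf{Step 1: block estimates.}
Let $k_j(\tau,\cdot)$ be the gradient of the heat kernel, localized by a smooth
Fourier cutoff equal to one on the frequencies of $\Delta_j$. For $j\ge0$ we take
the dilates of one annular cutoff. Then
\begin{equation}\label{kernel}
\begin{gathered}
\Delta_j\nabla JG(t,x)=\int_0^{T-t}\!\!\int k_j(\tau,y)\,\Delta_jG(t+\tau,x-y)\,dy\,d\tau,\\
\int_0^T\!\!\int|k_j(\tau,y)|(\sqrt\tau+|y|)^a\,dy\,d\tau\lesssim2^{-j(1+a)},
\qquad a\in\{0,\tfrac13\}.
\end{gathered}
\end{equation}
The bound follows by scaling for $j\ge0$ and is immediate for $j=-1$. Hence
\begin{equation}\label{block}
\|\Delta_j\nabla JG\|_\infty\lesssim2^{-j(1+s)}\|G\|_s.
\end{equation}
A space derivative of this block costs a factor $2^j$. By the equation for $JG$, a
time derivative costs a factor $4^j$. Its norm in $\HH$ is thus
$\lesssim2^{-j(2/3+s)}\|G\|_s$, and summing over $j\ge N$ gives
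\begin{equation}\label{high}
\|\nabla J\Pi G\|_\infty+r^{1/3}\|\nabla J\Pi G\|_\HH\lesssim r^{1+s}\|G\|_s,
\qquad s>-\tfrac23.
\end{equation}

For $g\in\HH^d$ we have the standard estimate \cite[Lemma~2.3]{GIP}
\[
\|\Delta_j(g\prec b)-g\cdot\Delta_jb\|_\infty
\lesssim2^{j(\alpha-1/3)}\|g\|_{1/3}\|b\|_{-\alpha}.
\]
Insert it in \eqref{kernel} and replace $g(t+\tau,x-y)$ by $g(t,x)$. This yields
\[
D_j:=\Delta_j\nabla J(g\prec b)-\sum_ig_i\,\Delta_j\nabla Jb^i,\qquad
\|D_j\|_\infty\lesssim2^{j(\alpha-4/3)}\|g\|_\HH\|b\|_{-\alpha}.
\]
As $2\alpha<4/3$, the series $\sum_{|j-l|\le1}\Delta_lb\cdot D_j$ converges in
$C_TC_b$. Define
\[
\Gamma g:=\sum_{|j-l|\le1}\Delta_lb\cdot D_j+\sum_{i,l}g_iB^{i,l}.
\]
Since $-\frac13<1-2\alpha$ and $\frac13-\alpha<1-2\alpha<0$, we get from
\eqref{bony} that
$\|\Gamma g\|_{1/3-\alpha}\lesssim(\|b\|_{-\alpha}^2+\|B\|_{1-2\alpha})\|g\|_\HH$.
For a smooth drift with its canonical enhancement,
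$\Gamma g=b\odot\nabla J(g\prec b)$.

\medskip\noindent\textbf{Step 2: a fixed point.}
Fix a standard basis vector $e$. For $(g,R)\in\HH^d\times C_T\C^{1/3-\alpha}$
consider the affine system
\begin{equation}\label{system}
\begin{aligned}
g&=e+\nabla J\Pi(g\prec b+R),\\
R&=e\odot b+g\succ b+\Gamma g-b\odot\nabla JS_N(g\prec b)+b\odot\nabla J\Pi R.
\end{aligned}
\end{equation}
We estimate the last two terms in $L^\infty\subset\C^{1/3-\alpha}$, block by block,
using \eqref{block} and the uniform boundedness of $S_N$ on $L^\infty$:
\begin{align*}
\|b\odot\nabla JS_N(g\prec b)\|_\infty
&\lesssim\sum_{j\le N}2^{j(2\alpha-1)}\|g\|_\infty\lesssim r^{1-2\alpha}\|g\|_\HH,\\
\|b\odot\nabla J\Pi R\|_\infty
&\lesssim\sum_{j\ge N-1}2^{j(2\alpha-4/3)}\|R\|_{1/3-\alpha}
\lesssim r^{4/3-2\alpha}\|R\|_{1/3-\alpha}.
\end{align*}
Together with \eqref{bony} and \eqref{high}, this shows that the linear part
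$(g,R)\mapsto(g',R')$ of \eqref{system} satisfies
\[
\|g'\|_\HH\lesssim r^{2/3-\alpha}\|g\|_\HH+r^{1-\alpha}\|R\|_{1/3-\alpha},\qquad
\|R'\|_{1/3-\alpha}\lesssim r^{1-2\alpha}\|g\|_\HH+r^{4/3-2\alpha}\|R\|_{1/3-\alpha}.
\]
For the norm $\|g\|_\HH+r^{1/3}\|R\|_{1/3-\alpha}$, its operator norm is therefore
$\lesssim r^{2/3-\alpha}$, which is at most $1/2$ for $r\le r_0$. The constant part
$(e,e\odot b)$ has norm $\lesssim1$. So \eqref{system} has a unique solution, and
\begin{equation}\label{size}
\|g\|_\HH+r^{1/3}\|R\|_{1/3-\alpha}\lesssim1.
\end{equation}
All of this holds uniformly for the pairs $(b_n,B_n)$. Each term of \eqref{system}
is a bounded multilinear expression, so the affine map depends continuously on
$(b,B)$ in operator norm. Hence the solutions $(g_n,R_n)$ converge as $n\to\infty$.

\medskip\noindent\textbf{Step 3: conclusion.}
Take the smooth drift $b_n$. In view of the first equation of \eqref{system}, the
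second says that $R_n=g_n\succ b_n+g_n\odot b_n$. Thus
\[
G_n:=g_n\prec b_n+R_n=g_n\cdot b_n\in C_T\C^{1/3}.
\]
Define $e\cdot u_n:=J\Pi G_n$. This function vanishes at time $T$ and lies in
$C_b^{1,2}$ by Schauder's estimate. The component $e\cdot\Phi_n$ has gradient
$g_n$, so
\[
L_n(e\cdot\Phi_n)=-\Pi G_n+G_n=S_NG_n.
\]
The H\"older bound on $\nabla u_n$ is part of \eqref{size}. From \eqref{high} and
\eqref{size} we also get
\[
\|g_n-e\|_\infty\lesssim r^{1-\alpha}+r^{4/3-\alpha}r^{-1/3}\lesssim r^{1-\alpha},
\qquad
\|S_NG_n\|_\infty\lesssim r^{-\alpha}+r^{1/3-\alpha}r^{-1/3}\lesssim r^{-\alpha}.
\]
Decreasing $r_0$ gives $\|\nabla u_n\|_\infty\le1/4$. Finally, $G_n$ converges in
$C_T\C^{-\alpha}$, so $u_n$ converges in $C_TC_b^1$ and $L_n\Phi_n$ converges in
$C_TC_b$.\qed

\end{document}
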